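# A short proof of the optimal rate for the quadratic prediction error method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stamouli, Ziemann and Pappas showed that nonlinear least squares, with dependent inputs and time-varying predictors, has expected prediction error $O(d\sigma^2/T)$ after a polynomial burn-in. We give an elementary proof that uses two scalar tail bounds, one second moment and one net. The key step is to shrink the linear term of the Taylor expansion. This gives a decomposition that is useful on the whole parameter set, so the estimator never has to be localized. The proof needs fewer hypotheses and gives a smaller constant and a smaller remainder. It recovers the original theorem with its explicit burn-in times.

## 1. Setting and results

We observe
$$Y_t=f_t(X_t,\theta_\star)+W_t\in\mathbb R,\qquad t=0,\dots,T-1 .$$
The inputs $X_t$ take values in a set $\mathsf X$. The parameter $\theta_\star$ lies in a compact set $\mathsf M\subseteq\{\theta\in\mathbb R^d:|\theta|\le B\}$, where $|\cdot|$ is the Euclidean norm. Let $\hat\theta$ be any measurable minimizer of $\sum_t(f_t(X_t,\theta)-Y_t)^2$ over $\mathsf M$.

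For $u,u'\in\mathbb R^T$ write $\langle u,u'\rangle=\frac1T\sum_tu_tu_t'$ and $\|u\|^2=\langle u,u\rangle$. For deterministic $\theta$ put
$$g_t(\theta)=f_t(X_t,\theta)-f_t(X_t,\theta_\star),\qquad R(\theta)=\mathbb E\|g(\theta)\|^2 .$$
Thus $\mathbb ER(\hat\theta)$ is the mean-squared prediction error on an independent copy of the inputs.

Let $\mathcal G_i$ be the σ-field generated by $X_0,\dots,X_i$, with $\mathcal G_{-1}$ trivial. The *dependency matrix* $\Gamma\in\mathbb R^{T\times T}$ is upper triangular with unit diagonal, and
$$\Gamma_{ij}=\Big(2\sup_{A,A'}|\mathbb P(A'\mid A)-\mathbb P(A')|\Big)^{1/2}\qquad(i<j).$$
Here $A\in\mathcal G_i$ has positive probability and $A'$ is an event determined by $X_j,\dots,X_{T-1}$.

The hypotheses are as follows, with positive constants $b_1,\sigma,L_1,L_2,a$.

- **(Dep)** $\|\Gamma\|_{\rm op}^2\le b_1T^{b_2}$, where $b_2\in[0,1)$.
- **(Noise)** $\mathbb E[e^{\lambda W_t}\mid\mathcal F_{t-1}]\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\mathbb R$, where $\mathcal F_{t-1}$ is generated by $X_0,\dots,X_t,W_0,\dots,W_{t-1}$.
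- **(Smooth)** For all $t$ and $x\in\mathsf X$, the function $f_t(x,\cdot)$ is twice differentiable. Along segments joining points of $\mathsf M$, we have $|\nabla_\theta f_t|\le L_1$ and $\|\nabla^2_\theta f_t\|_{\rm op}\le L_2$.
- **(Ident)** $|\theta-\theta_\star|^2\le aR(\theta)$ for all $\theta\in\mathsf M$.

These come from Assumptions 1, 2, 3 and 5 of [1]. That paper states the derivative bounds on $\mathsf M$ and uses them along segments. The two readings agree when $\mathsf M$ is convex. Section 5 shows that bounds on $\mathsf M$ alone do not suffice in general.

### Previous results

Stamouli, Ziemann and Pappas [1, Theorem 1] assume in addition that the Hessians are $L_3$-Lipschitz and that the information matrix is at least $\lambda_0I\succ0$. For $\gamma\in(0,\frac12)$ they obtain
$$\mathbb ER(\hat\theta)\le\frac{c\,d\sigma^2}{T}+\frac{2L_1^2B^2+16}{T^{1+\gamma}}\qquad\text{for }T\ge\max\{T_1,T_2,T_3\}.\tag{1}$$
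The constant $c$ is universal, and their calculation gives $c=8\cdot653$. The times $T_1,T_2$ are polynomial in the problem constants with degree $O(1/(1-b_2))$, and $T_3$ is polynomial with degree $O(1/(1-2\gamma))$. The leading term matches the classical asymptotics [2] up to a constant.

To my knowledge, [1] contains the only previous proof in this generality. The closest other results are these:

- Ziemann and Tu [3] treat time-invariant predictors and lose logarithmic factors.
- Ziemann, Tu, Pappas and Matni [4] remove those factors for stationary $\beta$-mixing data, using blocking and mixed-tail generic chaining.
- Lee, Ziemann, Pappas and Matni [5] treat repeated episodes with Gaussian noise. They first prove consistency and then apply the delta method.

### What is new

The main contribution is the short proof in Sections 2 and 3. It yields the following statement. Throughout, set
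$$\ell=4d\log(5T),\qquad v=\frac{\sigma^2\ell}{T},\qquad \omega=\begin{cases}0&\text{if }56a^2L_2^2v\le1,\\ 224v&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Assume* (Noise), (Smooth) *and* (Ident). *If $T\ge8a^2L_1^4\|\Gamma\|_{\rm op}^2\,\ell$, then*
$$\mathbb ER(\hat\theta)\le\frac{33\,d\sigma^2}{T}+\frac{2L_1^2B^2}{T^2}+\omega .$$
*The term $\omega$ vanishes once $T\ge224\,a^2L_2^2\sigma^2d\log(5T)$.*

**Corollary 2.** *Assume also* (Dep). *Then* (1) *holds with $c=33$ and with the explicit times $T_1,T_3$ of* [1]. *The condition $T\ge T_2$ is not needed.*

Neither $L_3$ nor $\lambda_0$ is used, and Section 4 gives sufficient burn-in times that involve neither. The two proofs compare as follows.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Dependent inputs | Samson's inequalities [6], adapted to time-varying functions | Azuma–Hoeffding |
| Localizing $\hat\theta$ | A preliminary rate from a star-hull argument and a chaining bound | Not needed |
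| Linear term | Upper and lower isometry of the empirical Gram matrix, and a vector self-normalized bound | One second moment |
| Taylor remainder | Uniform operator-norm bounds for a Hessian process, and a fourth moment of $\hat\theta-\theta_\star$ | One scalar Chernoff bound |
| Uniformity | Several different nets | One net |

**Credit.** Both tail bounds below are standard, and we prove them for completeness. Lemma 3 is the martingale method for mixing sequences [7, 8]. Lemma 4 is the exponential bound behind offset complexities [9, 10]. Comparing empirical with population error, so that dependence enters only the burn-in, follows [1, 3]. Normalizing the score by the population information is classical; see [11] for a finite-sample treatment. Our shrinkage factor resembles the convex-combination device for localizing convex M-estimators [12, Chapter 6]. Here it acts only on the tangent vector, and the loss need not be convex in $\theta$.

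## 2. Two scalar tail bounds

The only concentration result we quote is the Azuma–Hoeffding inequality [13, 14]. It states that if $(U_i)$ is adapted to $(\mathcal G_i)$ and each $U_i$ lies almost surely in a fixed interval of length $c_i$, then for $x>0$,
$$\mathbb P\Big(\sum_i\big(U_i-\mathbb E[U_i\mid\mathcal G_{i-1}]\big)\le-x\Big)\le\exp\Big(-\frac{2x^2}{\sum_ic_i^2}\Big).$$

**Lemma 3.** *If each $u_t\in[0,1]$ is a function of $X_t$, then for $s>0$,*
$$\mathbb P\Big(\frac1T\sum_t(u_t-\mathbb Eu_t)\le-s\Big)\le\exp\big(-2Ts^2/\|\Gamma\|_{\rm op}^2\big).$$

*Proof.* For $i<j$ and $A\in\mathcal G_i$ of positive probability,
$$|\mathbb E[u_j\mid A]-\mathbb Eu_j|\le\int_0^1|\mathbb P(u_j>y\mid A)-\mathbb P(u_j>y)|\,dy\le\Gamma_{ij}^2/2 .$$
So $\mathbb E[u_j\mid\mathcal G_i]$ lies almost surely in a fixed interval of length $\min\{1,\Gamma_{ij}^2\}\le\Gamma_{ij}$. This also holds for $j=i$.

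Hence $U_i=\sum_{j\ge i}\mathbb E[u_j\mid\mathcal G_i]$ lies in a fixed interval of length $c_i=\sum_j\Gamma_{ij}$, and $\sum_ic_i^2=|\Gamma\mathbf 1|^2\le T\|\Gamma\|_{\rm op}^2$. By telescoping,
$$\sum_j(u_j-\mathbb Eu_j)=\sum_i\big(U_i-\mathbb E[U_i\mid\mathcal G_{i-1}]\big).$$
Apply Azuma–Hoeffding with $x=Ts$. ∎

**Lemma 4.** *If each $h_t$ is a bounded function of $X_t$ and $\lambda>0$, then with probability at least $1-e^{-\ell}$,*
$$2\langle W,h\rangle\le\lambda\|h\|^2+2v/\lambda .$$

*Proof.* By (Noise) and successive conditioning,
$$\mathbb E\exp\Big(\frac{\lambda}{\sigma^2}\sum_tW_th_t-\frac{\lambda^2}{2\sigma^2}\sum_th_t^2\Big)\le1 .$$
By Markov's inequality, the exponent exceeds $\ell$ with probability at most $e^{-\ell}$. Rearranging gives the claim. ∎

## 3. Proof of Theorem 1

The empirical loss at $\theta$ minus the empirical loss at $\theta_\star$ is
$$D(\theta)=\|g(\theta)\|^2-2\langle W,g(\theta)\rangle .$$
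Since $D(\hat\theta)\le0$, it is enough to bound $R-8D$ on $\mathsf M$.

### Step 1. The score

Let $Z_t=\nabla_\theta f_t(X_t,\theta_\star)$ and
$$S=\frac1T\sum_tW_tZ_t,\qquad \Sigma=\frac1T\sum_t\mathbb E Z_tZ_t^\top,\qquad \xi=(S^\top\Sigma^{+}S)^{1/2},$$
where $\Sigma^+$ is the pseudoinverse. Each $Z_t$, and hence $S$, is almost surely orthogonal to $\ker\Sigma$. By Cauchy–Schwarz,
$$S^\top u\le\xi\,(u^\top\Sigma u)^{1/2}\qquad\text{for all }u\in\mathbb R^d.\tag{2}$$

Expanding (Noise) at $\lambda=0$ gives $\mathbb E[W_t\mid\mathcal F_{t-1}]=0$ and $\mathbb E[W_t^2\mid\mathcal F_{t-1}]\le\sigma^2$. The cross terms in $\mathbb ESS^\top$ therefore vanish, and $\mathbb ESS^\top\preceq\sigma^2\Sigma/T$. Thus
$$\mathbb E\xi^2\le d\sigma^2/T,\qquad \mathbb E\|W\|^2\le\sigma^2.\tag{3}$$

### Step 2. One fixed parameter

**Claim.** *For each fixed $\theta\in\mathsf M$, with probability at least $1-2e^{-\ell}$,*
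$$R(\theta)-8D(\theta)\le32\xi^2+\omega.\tag{4}$$

We drop $\theta$ from the notation. If $R=0$, then $\theta=\theta_\star$ and (4) is trivial. Otherwise set
$$z_t=Z_t^\top(\theta-\theta_\star),\qquad \tau=\tfrac12aL_2\sqrt R,\qquad q=\frac{\tau}{1+\tau}\le\min\{1,\tau\}.$$
The numbers $\tau$ and $q$ are deterministic. The mean value theorem, Taylor's theorem and (Ident) give
$$g_t^2\le aL_1^2R,\qquad |g_t-z_t|\le\tfrac12L_2|\theta-\theta_\star|^2\le\tau\sqrt R.\tag{5}$$

Now shrink the tangent vector $z$ by the factor $1+\tau$, using the identity
$$g=\frac{z}{1+\tau}+q\,h,\qquad\text{where}\quad h=g+\frac{g-z}{\tau}.\tag{6}$$
However far $\theta$ is from $\theta_\star$, (5) and the triangle inequality give
$$(\mathbb E\|z\|^2)^{1/2}\le(1+\tau)\sqrt R,\qquad \|h\|^2\le2\|g\|^2+2R.\tag{7}$$
By (2) with $u=\theta-\theta_\star$, the first of these bounds yields
$$\frac{\langle W,z\rangle}{1+\tau}\le\xi\sqrt R.\tag{8}$$

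Apply Lemma 3 with $u_t=g_t^2/(aL_1^2R)$ and $s=1/(4aL_1^2)$. By the hypothesis on $T$, its failure probability is at most $e^{-\ell}$. Also apply Lemma 4 to $h$ with $\lambda=1/(14q)$, and use (7). With probability at least $1-2e^{-\ell}$, we obtain both
$$\|g\|^2\ge\tfrac34R\qquad\text{and}\qquad 2q\langle W,h\rangle\le\tfrac17\big(\|g\|^2+R\big)+28q^2v .$$

On this event, (6) and (8) give
$$\begin{aligned}
D&\ge\tfrac67\|g\|^2-\tfrac17R-2\xi\sqrt R-28q^2v\\
&\ge\tfrac12R-2\xi\sqrt R-28q^2v\\
&\ge\tfrac14R-4\xi^2-28q^2v .
\end{aligned}$$
Hence $R-8D\le32\xi^2+(224q^2v-R)$. The bracket is at most $224v$, because $q\le1$. It is also at most $(56a^2L_2^2v-1)R$, because $q\le\tau$. So it is at most $\omega$, which proves the claim.

### Step 3. One net

Let $\mathcal N$ be a maximal $\varepsilon$-separated subset of $\mathsf M$, with $\varepsilon=B/(38T^2)$. Every point of $\mathsf M$ is within $\varepsilon$ of $\mathcal N$. Comparing volumes gives $|\mathcal N|\le(1+2B/\varepsilon)^d\le(77T^2)^d$. So (4) holds at every point of $\mathcal N$, outside an event $\mathcal E$ with
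$$\mathbb P(\mathcal E)\le2(77T^2)^d(5T)^{-4d}\le\frac1{4T^2}.$$

Each $g_t$ is $L_1$-Lipschitz on $\mathsf M$ and bounded by $2L_1B$, so $g_t^2$ is $4L_1^2B$-Lipschitz. Between points at distance at most $\varepsilon$, the function $R-8D$ therefore changes by at most
$$\big(36L_1^2B+16L_1\|W\|\big)\varepsilon\le\frac{L_1^2B^2+\|W\|^2}{T^2},$$
where we used $16xy\le2x^2+32y^2$.

Outside $\mathcal E$, comparing $\hat\theta$ with a nearest point of $\mathcal N$ gives
$$R(\hat\theta)\le R(\hat\theta)-8D(\hat\theta)\le32\xi^2+\omega+\frac{L_1^2B^2+\|W\|^2}{T^2}.$$
On $\mathcal E$, use $R(\hat\theta)\le4L_1^2B^2$. Taking expectations and applying (3),
$$\mathbb ER(\hat\theta)\le\frac{32d\sigma^2}{T}+\frac{\sigma^2}{T^2}+\frac{2L_1^2B^2}{T^2}+\omega .$$
Since $\sigma^2/T^2\le d\sigma^2/T$, Theorem 1 follows. ∎

## 4. Proof of Corollary 2

Only arithmetic remains. Put
$$\beta=1-b_2,\qquad \alpha=32\,d\,b_1a^2L_1^4/\beta,\qquad Q=aL_2d\sigma^2 .$$
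We show that the inequality in (1) holds with $c=33$ whenever
$$T^\beta\ge2\alpha\log(4\alpha)\qquad\text{and}\qquad T^{1/2-\gamma}\ge2^{16}Q^2.\tag{9}$$
These conditions have the polynomial form required in [1], since they hold for
$$T\ge\max\big\{(8\alpha^2)^{1/(1-b_2)},\ (256Q)^{4/(1-2\gamma)}\big\}.$$

**The hypothesis of Theorem 1.** Let $y=T^\beta$. Using $\log x\le x-1$ at $x=y/(2\alpha)$, and then $10/e<4$ and (9), we get
$$\alpha\beta\log(5T)\le\alpha\log(5y)\le\alpha\log(10\alpha/e)+y/2\le y .$$
By (Dep), it follows that $8a^2L_1^4\|\Gamma\|_{\rm op}^2\ell\le T^{b_2}\alpha\beta\log(5T)\le T$.

**The term $\omega$.** The inequality $\log x\le(4/e)x^{1/4}$ gives $\log^2(5T)\le5\sqrt T$. Hence
$$\omega\le224v\cdot56a^2L_2^2v=\frac{448^2Q^2\log^2(5T)}{T^2}\le\frac{2^{20}Q^2}{T^{3/2}}\le\frac{16}{T^{1+\gamma}} .$$
Since $T^{-2}\le T^{-1-\gamma}$, Theorem 1 now gives the inequality in (1).

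**The explicit times of [1] imply (9).** The first condition in (9) is one of the two conditions that define $T\ge T_1$ in [1, Appendix B]. In [1, Appendix E], the requirement $T\ge T_3$ includes
$$T^{(1-2\gamma)/3}\ge\frac{6C_5^{2/3}}{1-2\gamma}\log\frac{12C_5^{2/3}}{1-2\gamma}.$$
The constants there satisfy, by definition, $C_5\ge2L_2^2(8aC_1)^2$ and $C_1\ge16d\sigma^2$. So $2C_5\ge2^{16}Q^2$.

If $2C_5\le1$, the second condition in (9) is trivial. Otherwise the logarithm exceeds $1$, and $T^{1/2-\gamma}\ge6^{3/2}C_5\ge2^{16}Q^2$. ∎

## 5. Why the derivative bounds are taken along segments

For nonconvex $\mathsf M$, (1) can fail if the derivatives are bounded only at points of $\mathsf M$.

Take $\mathsf M=\{0,1\}$ and $\theta_\star=0$. Let the $X_t$ be i.i.d. Bernoulli with mean $1/(2T)$, and let the noise be i.i.d. standard Gaussian, independent of the inputs. Put
$$f_t(x,\theta)=\sqrt{2T}\,x\,\psi(\theta)+\theta\,(1-\psi(\theta)),$$
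where $\psi$ is smooth, equals $0$ near $0$, and equals $1$ near $1$.

Then $R(1)=1$. With derivatives checked only on $\mathsf M$, all assumptions of [1] hold with $b_2=0$ and every other constant equal to $1$. With probability at least $\frac12$ all inputs vanish, and then $\theta=1$ is a minimizer. Choosing it on that event gives $\mathbb ER(\hat\theta)\ge\frac12$ for every $T$. So (Smooth) makes explicit a convention that the proof in [1] also relies on.

## References

1. C. Stamouli, I. Ziemann, G. J. Pappas. Rate-optimal non-asymptotics for the quadratic prediction error method. arXiv:2404.07937, 2024.
2. L. Ljung, P. E. Caines. Asymptotic normality of prediction error estimators for approximate system models. *Stochastics* 3, 1980.
3. I. Ziemann, S. Tu. Learning with little mixing. arXiv:2206.08269, 2022.
4. I. Ziemann, S. Tu, G. J. Pappas, N. Matni. Sharp rates in dependent learning theory: avoiding sample size deflation for the square loss. arXiv:2402.05928, 2024.
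5. B. D. Lee, I. Ziemann, G. J. Pappas, N. Matni. Active learning for control-oriented identification of nonlinear systems. arXiv:2404.09030, 2024.
6. P.-M. Samson. Concentration of measure inequalities for Markov chains and Φ-mixing processes. *Ann. Probab.* 28, 2000.
7. E. Rio. Inégalités de Hoeffding pour les fonctions lipschitziennes de suites dépendantes. *C. R. Acad. Sci. Paris Sér. I* 330, 2000.
8. L. Kontorovich, K. Ramanan. Concentration inequalities for dependent random variables via the martingale method. *Ann. Probab.* 36, 2008.
9. T. Liang, A. Rakhlin, K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. *COLT*, 2015.
10. I. Ziemann, H. Sandberg, N. Matni. Single trajectory nonparametric learning of nonlinear dynamics. arXiv:2202.08311, 2022.
11. V. Spokoiny. Parametric estimation. Finite sample theory. *Ann. Statist.* 40, 2012.
12. P. Bühlmann, S. van de Geer. *Statistics for High-Dimensional Data.* Springer, 2011.
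13. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
14. K. Azuma. Weighted sums of certain dependent random variables. *Tôhoku Math. J.* 19, 1967.
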